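\documentclass[10pt]{amsart}
\usepackage[centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\law}{\mathcal L}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\NFP}{\mathrm{NFP}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\RST}{\mathrm{RST}}
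\newcommand{\pp}{\mathrm{pp}}
\newcommand{\fp}[1]{\mathbb{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}

\title[The optimal stopping topology]{The optimal stopping topology for processes\\ with jumps and general filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartl, Beiglb\"ock, Pammer, Schrott and Zhang proved that adapted weak convergence of naturally filtered processes is equivalent to convergence of optimal stopping values, provided that the limit has continuous paths. We remove this hypothesis. For costs that are continuous up to a terminal rebate, the equivalence holds for every \cadlag{} limit. For the class of costs that may jump with the process, the values converge if and only if adapted weak convergence is accompanied by a likelihood ratio inequality for the predictions made just before the jumps. In particular, Aldous' stability theorem holds without quasi-left-continuity.

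For general filtrations we compute the upper and lower limits of each optimal stopping value. We show that these values do not determine a filtered process, but that they characterize adapted weak convergence once the costs may also depend on an independent Brownian motion.

\medskip
\noindent\emph{keywords:} adapted topologies, optimal stopping, prediction process, Aldous' criterion
\end{abstract}

\maketitle

\section{Introduction}

A stochastic model is usually replaced by an approximation before anything is computed. One then needs to know in which sense the two must be close for sequential decisions to have nearly the same value. Weak convergence of laws does not suffice, since it ignores when information arrives.

Bartl, Beiglb\"ock, Pammer, Schrott and Zhang \cite[Theorem 1.1]{BBPSZ} showed that the refinements of weak convergence going back to Aldous \cite{Al81}, Hoover--Keisler \cite{HK} and Hellwig \cite{He} lead to one topology on the laws of \cadlag{} processes. This \emph{adapted weak topology} is metrized by an adapted Wasserstein distance. The last part of their theorem gives it an operational meaning: if the limit has continuous paths, then adapted weak convergence is equivalent to the convergence of optimal stopping values. For limits with jumps the values can fail to converge \cite[Example D.1]{BBPSZ}, and the question of what is needed in that case is left open in \cite[Section 4]{BBPSZ}. We answer this question, and we also treat processes with general filtrations.

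\subsection{Different classes of stopping problems}

Let $\X=D([0,1];\R^d)$ carry the $J_1$-topology. A \emph{filtered process} $\fp X$ consists of a filtered probability space satisfying the usual conditions and an adapted process $X$ with paths in $\X$. Its \emph{prediction process} $\pp(\fp X)$ is the \cadlag{} version of $t\mapsto\law(X|\F_t)$. As in \cite{BBPSZ}, $\FP$ is the space of filtered processes up to Hoover--Keisler equivalence, and $\NFP\subseteq\FP$ consists of the processes with their augmented natural filtration. We write $\fp X^n\to\fp X$ for adapted weak convergence.

A function $\varphi\colon\X\times[0,1]\to\R$ is \emph{non-anticipative} if $\varphi(x,t)$ depends only on $x|_{[0,t]}$. If it is also bounded and Borel, we put
\[
\OS(\fp X,\varphi):=\inf\{\E[\varphi(X,\tau)]:\tau\text{ is a $[0,1]$-valued stopping time of }\fp X\}.
\]

\begin{definition}
A \emph{cost} is a bounded non-anticipative function $\varphi$, \cadlag{} in $t$, such that
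\begin{equation}\label{eq:cost}
\|\lambda_n-\mathrm{id}\|_\infty+\|x_n\circ\lambda_n-x\|_\infty\to0
\quad\Longrightarrow\quad
\sup_t|\varphi(x_n,\lambda_n(t))-\varphi(x,t)|\to0
\end{equation}
for all $x_n,x\in\X$ and all increasing homeomorphisms $\lambda_n$ of $[0,1]$.
\end{definition}

\noindent{\bf Costs that jump with the process.}
Write $x^t=x(\cdot\wedge t)$. For every $\Phi\in C_b(\X\times[0,1])$, the function $\Phi(x^t,t)$ is a cost, because $x_n^{\lambda_n(t)}\circ\lambda_n=(x_n\circ\lambda_n)^t$ and $\{x^t:t\in[0,1]\}$ is relatively compact. This covers bounded continuous functions of time, the current value, the running maximum and the running integral. In any cost, $\varphi(\cdot,1)$ may be replaced by an arbitrary element of $C_b(\X)$.

\medskip
\noindent{\bf Regular costs.}
We call a cost \emph{regular} if $\varphi(x,t)=\psi(x,t)$ for $t<1$ and $\varphi(x,1)=f(x)$, where $\psi\in C_b(\X\times[0,1])$ is non-anticipative, $f\in C_b(\X)$ and $f\le\psi(\cdot,1)$. These are the jointly continuous costs that define the optimal stopping topology in \cite{BBPSZ}, with a rebate allowed at the terminal time. The rebate is needed on \cadlag{} paths: $\psi(x,1)=\psi(x,1-)$ does not depend on $x(1)$, so $\psi$ alone cannot distinguish the deterministic processes $0$ and $1_{\{1\}}$.

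\subsection{Limits with natural filtration}

For regular costs, no assumption on the paths is required.

\begin{theorem}\label{thm:regular}
For $\fp X\in\NFP$ and $\fp X^n\in\FP$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\fp X^n\to\fp X$.
\item $\OS(\fp X^n,\varphi)\to\OS(\fp X,\varphi)$ for every cost $\varphi$ without upward jumps in $t$.
\item $\OS(\fp X^n,\varphi)\to\OS(\fp X,\varphi)$ for every regular cost $\varphi$.
\end{enumerate}
\end{theorem}

Thus (iii), together with convergence of the $p$-th moments, is equivalent to conditions (i)--(vi) of \cite[Theorem 1.1]{BBPSZ} for all \cadlag{} laws. There is no conflict with \cite[Example D.1]{BBPSZ}, where the cost $x(t)$ is not jointly continuous.

Costs of the latter type are the usual ones in applications, and they lead to a stronger mode of convergence. To describe it, let $T^\eta_k(x)$ be the time of the $k$-th jump of $x$ in $(0,1)$ of size greater than $\eta>0$, and $T_k^\eta(x):=1$ if there is no such jump. Fix $\fp X\in\NFP$ with law $\P$. We call $\eta$, and the times $T^\eta_k$ with $k\ge1$, \emph{admissible} if a.s.\ $X$ has no jump of size exactly $\eta$. This excludes only countably many $\eta$. Let $p_t(x)$ denote the prediction process of the canonical process under $\P$, evaluated at the path $x$.

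\begin{definition}\label{def:announce}
A sequence $\fp X^n\to\fp X$ \emph{does not announce the jumps of $\fp X$} if, for every admissible $T$, every limit point in law $(X,\rho)$ of $\big(X^n,\pp_{T(X^n)-}(\fp X^n)\big)$ almost surely satisfies the inequality of measures
\begin{equation}\label{eq:odds}
\rho(J)\,\mu\le\mu(J)\,\rho,
\end{equation}
where $\mu:=p_{T(X)-}(X)$ and $J:=\{y\in\X:T(y)=T(X)\}$.
\end{definition}

Here $\mu$ is the prediction of the limit model just before the jump, $\rho$ is the asymptotic prediction of the approximating models, and $J$ is the event that the jump occurs now. The inequality says that the odds of $J$ against any other event are no better under $\rho$ than under $\mu$. Equivalently,
\begin{equation}\label{eq:split}
\rho=r\mu+\nu\quad\text{for some $r\ge0$ and some measure $\nu\ge0$ with $\nu(J)=0$};
\end{equation}
take $r=\rho(J)/\mu(J)$, or $r=0$ if $\mu(J)=0$. The following is the main result of the article.

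\begin{theorem}\label{thm:main}
For $\fp X\in\NFP$ and $\fp X^n\in\FP$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\OS(\fp X^n,\varphi)\to\OS(\fp X,\varphi)$ for every cost $\varphi$.
\item $\fp X^n\to\fp X$, and the sequence does not announce the jumps of $\fp X$.
\end{enumerate}
\end{theorem}

One cannot replace \eqref{eq:odds} by $\rho=\mu$ or by $\rho(J)\le\mu(J)$, see Example~\ref{ex:odds}. The theorem identifies the exact substitute for the continuity hypothesis in \cite{BBPSZ}, and it clarifies the role of two classical conditions.

\begin{corollary}\label{cor:main}
Let $\fp X\in\NFP$.
\begin{enumerate}[(i)]
\item The maps $\OS(\cdot,\varphi)$ are continuous at $\fp X$ for all costs $\varphi$ if and only if a.s.\ $X$ and $\pp(\fp X)$ have no common jump time. This holds both on $\FP$ and on $\NFP$.
\item If $\fp X^n\in\NFP$ and $(X^n,\pp(\fp X^n))\to(X,\pp(\fp X))$ in law for the $J_1$-topology on $D([0,1];\R^d\times\mathcal P(\X))$, then $\OS(\fp X^n,\varphi)\to\OS(\fp X,\varphi)$ for all costs.
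\item Let $X$ be quasi-left-continuous on $(0,1]$. Then $\OS(\fp X^n,\varphi)\to\OS(\fp X,\varphi)$ for all costs if and only if $\fp X^n\to\fp X$ and Aldous' criterion holds, that is, $X^n_{(\sigma_n+\delta_n)\wedge1}-X^n_{\sigma_n}\to0$ in probability for all stopping times $\sigma_n$ of $\fp X^n$ and all positive $\delta_n\to0$.
\end{enumerate}
\end{corollary}

\subsection{General filtrations}

For a single cost, the failure of continuity can be computed at every point of $\FP$. Put $\varphi_*(x,t):=\varphi(x,t)\wedge\varphi(x,t-)$, with $\varphi(x,0-):=\varphi(x,0)$.

\begin{theorem}\label{thm:envelope}
If $\varphi$ is a cost and $\fp X^n\to\fp X$ in $\FP$, then
\[
\OS(\fp X,\varphi_*)\le\liminf_n\OS(\fp X^n,\varphi)\le\limsup_n\OS(\fp X^n,\varphi)\le\OS(\fp X,\varphi).
\]
For every $\fp X\in\FP$, the lower bound is attained by a sequence in $\NFP$. In particular, $\OS(\cdot,\varphi)$ is continuous at $\fp X$ if and only if $\OS(\fp X,\varphi_*)=\OS(\fp X,\varphi)$.
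\end{theorem}

It remains to ask whether Theorem~\ref{thm:regular} holds for all $\fp X\in\FP$. It does not: Example~\ref{ex:nonsep} gives two different elements of $\FP$, with continuous paths, for which all stopping problems have the same value. Independent noise in the cost removes this obstruction. Let $\fp X\otimes\fp B$ be the $\R^{d+1}$-valued process $(X,B)$, where $B$ is a Brownian motion independent of $\fp X$, with the augmented product filtration.

\begin{theorem}\label{thm:noise}
For $\fp X,\fp X^n\in\FP$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\fp X^n\to\fp X$.
\item $\OS(\fp X^n\otimes\fp B,\varphi)\to\OS(\fp X\otimes\fp B,\varphi)$ for every regular cost $\varphi$ on $D([0,1];\R^{d+1})$.
\end{enumerate}
\end{theorem}

We do not obtain an analogue of Theorem~\ref{thm:main} for limits outside $\NFP$.

\subsection{Related literature}

Aldous \cite[Theorem 17.2]{Al81} proved the convergence of values in Corollary~\ref{cor:main}(ii) for quasi-left-continuous limits. Further sufficient conditions are due to Lamberton--Pag\`es \cite{LP} and Coquet--Toldo \cite{CT}. Both assume the tightness criterion of \cite{Al78}, which forces the limit to be quasi-left-continuous. The upper bound in Theorem~\ref{thm:envelope} for natural filtrations, and the sufficiency of Aldous' criterion, go back to these works. For Snell envelopes and Dynkin games see \cite{MP,Do}. The recent article \cite{JL} studies stability under small time shifts of the filtration for causal transport problems.

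In discrete time, the optimal stopping topology on laws was identified in \cite{BBBE}, and general filtered processes were studied in \cite{BBP}. The continuous-time theory that we use comes from \cite{BPSZ,BBPSZ}. From there we take the compactness theorem and the transfer of stopping times along causal couplings, for which see also \cite{ABZ}. Reducing a convergence statement to the separation of points is the method of \cite{Pa,BBPSZ}. The martingale duality in Section~\ref{sec:jumps} is that of \cite{DK,Ro}. Stopping just before a predictable time is a classical relaxation for a fixed model \cite{Bi,EK}; in Theorem~\ref{thm:envelope} it becomes possible before every jump.

\subsection{Organization of the article}

Section~\ref{sec:background} collects the results we quote. Theorem~\ref{thm:envelope} is proved in Section~\ref{sec:envelope}, and Theorems~\ref{thm:regular} and~\ref{thm:noise} in Section~\ref{sec:recover}. Section~\ref{sec:jumps} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The examples are in the appendix.

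\section{Notation and background}\label{sec:background}

We write $\rho(F)=\int F\,d\rho$, $\E[U;A]=\E[U1_A]$ and $\Delta x_t=x(t)-x(t-)$. For the general theory of processes we refer to \cite{JS}.

\subsection{Filtered processes}

\emph{Adapted functions} are built in finitely many steps. One starts from $f\in C_b(\X)$, with $f[\fp X]:=f(X)$. One may compose finitely many adapted functions with a bounded continuous function, and one may condition at a time $t$, setting $(f|t)[\fp X]:=\E[f[\fp X]\,|\,\F_t]$.

A coupling of $\fp X$ and $\fp Y$ is \emph{$\eps$-causal from $\fp X$ to $\fp Y$} if, for all $t$, it makes $\F^{\fp Y}_t$ and $\F^{\fp X}_1$ conditionally independent given $\F^{\fp X}_{(t+\eps)\wedge1}$. It is \emph{$\eps$-bicausal} if this holds in both directions. We use the following results of \cite{BBPSZ}, applied with a bounded metric $d_\X$ on $\X$. The numbers in parentheses refer to that article.

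\begin{enumerate}[label=(F\arabic*)]
\item\label{F:cpl} $\fp X^n\to\fp X$ if and only if there are $\eps_n\to0$ and $\eps_n$-bicausal couplings $\pi_n$ with $\E_{\pi_n}[d_\X(X^n,X)]\to0$. This convergence is given by a metric $\AW$ on $\FP$ (Theorem 3.13).
\item\label{F:af} $\fp X=\fp Y$ in $\FP$ if and only if $\E f[\fp X]=\E f[\fp Y]$ for all adapted functions $f$. If $\fp X^n\to\fp X$, then $\E f[\fp X^n]\to\E f[\fp X]$ whenever the times in $f$ avoid a certain countable set depending on $\fp X$ (Lemma 2.11, Proposition 2.13, Theorem 2.15).
\item\label{F:cpt} A subset of $\FP$ is relatively compact if and only if its laws are tight, and $\NFP$ is dense in $\FP$ (Propositions 2.4 and 5.6).
\item\label{F:sep} If $\fp X\in\NFP$, $\fp Y\in\FP$ and $\law(\pp_t(\fp X))=\law(\pp_t(\fp Y))$ for all $t$, then $\fp X=\fp Y$ (Lemma 6.3).
\end{enumerate}
Moreover, $\OS(\fp X,\varphi)$ does not depend on the representative of $\fp X$ (Corollary 4.5).

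\subsection{Costs and randomized stopping times}

\begin{lemma}\label{lem:cost}
Let $\varphi$ be a cost.
\begin{enumerate}[(i)]
\item $\varphi$ is Borel and $\varphi(\cdot,1)$ is continuous. If $x$ is continuous at $t\in(0,1)$, then $\varphi$ is continuous at $(x,t)$.
\item Let $\varphi^L(x,t):=\inf_s\{\varphi(x,s)+L|s-t|\}$. Then $x\mapsto\varphi^L(x,\cdot)$ is continuous from $\X$ to $C([0,1])$, and $\varphi^L\uparrow\varphi_*$ as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cost}, $x\mapsto\varphi(x,\cdot)$ is $J_1$-continuous, which gives the first two claims. Let $x$ be continuous at $t\in(0,1)$ and $t_n\to t$. Choose $\lambda_n$ with $\lambda_n(t)=t_n$ that equal the identity outside intervals shrinking to $t$. Then $x\circ\lambda_n\to x$ uniformly, so $\varphi(x,t_n)\to\varphi(x,t)$. Joint continuity follows from a second application of \eqref{eq:cost}.

For (ii), note that
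\[
\|\varphi^L(x_n,\cdot)-\varphi^L(x,\cdot)\|_\infty\le\sup_t|\varphi(x_n,\lambda_n(t))-\varphi(x,t)|+L\|\lambda_n-\mathrm{id}\|_\infty,
\]
and that $\varphi_*(x,\cdot)$ is the lower semicontinuous envelope of $\varphi(x,\cdot)$.
\end{proof}

Let $\RST(\fp X)$ be the set of adapted, increasing, right-continuous processes $A$ with $A_{0-}=0$ and $A_1=1$. Since the quantiles of $A$ are stopping times,
\begin{equation}\label{eq:rst}
\inf_{A\in\RST(\fp X)}\E\int H\,dA=\inf_\tau\E[H_\tau]\qquad\text{for bounded optional }H.
\end{equation}
By the theorem of Baxter--Chacon \cite[Theorem 1.5]{BC}, see also \cite{Me}, $\RST(\fp X)$ is compact for the topology generated by the maps $A\mapsto\E\int H\,dA$, where $H$ is bounded and measurable with continuous paths. Suppose that such processes $H^L$ increase to a bounded optional $H$. The finite intersection property, monotone convergence and \eqref{eq:rst} then give
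\begin{equation}\label{eq:dini}
\inf_{A\in\RST(\fp X)}\E\int H^L\,dA\ \uparrow\ \inf_\tau\E[H_\tau].
\end{equation}

Finally, let $\pi$ be $\eps$-causal from $\fp X$ to $\fp Y$ and let $\sigma$ be a stopping time of $\fp Y$. By the definition of causality,
\begin{equation}\label{eq:transfer}
A_t:=\pi\big((\sigma+\eps)\wedge1\le t\,\big|\,\F^{\fp X}_1\big)\quad\text{defines an element of }\RST(\fp X).
\end{equation}

\section{Semicontinuity of optimal stopping problems}\label{sec:envelope}

In this section we prove Theorem~\ref{thm:envelope}. Both bounds come from \eqref{eq:transfer}, and the lower one is attained by letting information arrive slightly early.

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
Let $\pi_n$ and $\eps_n$ be as in \ref{F:cpl}.

\emph{Step 1: The upper bound.}
Let $\tau$ be a stopping time of $\fp X$. By Fubini's theorem, for almost every $\delta>0$ the time $\tau+\delta$ is a.s.\ neither $1$ nor a jump time of $X$. For such $\delta$, the map $(x,u)\mapsto\varphi(x,(u+\delta)\wedge1)$ is a.s.\ continuous at $(X,\tau)$ by Lemma~\ref{lem:cost}. For large $n$ the coupling $\pi_n$ is $\delta$-bicausal, so \eqref{eq:transfer} and \eqref{eq:rst} give
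\[
\OS(\fp X^n,\varphi)\le\E_{\pi_n}[\varphi(X^n,(\tau+\delta)\wedge1)]\to\E[\varphi(X,(\tau+\delta)\wedge1)].
\]
Let $\delta\downarrow0$, use right-continuity, and take the infimum over $\tau$.

\emph{Step 2: The lower bound.}
Since $\varphi\ge\varphi^L$ and $\varphi^L$ is $L$-Lipschitz in time, \eqref{eq:transfer} yields
\[
\OS(\fp X^n,\varphi)\ge\inf_{A\in\RST(\fp X)}\E\int\varphi^L(X,t)\,dA_t-L\eps_n-\E_{\pi_n}\|\varphi^L(X^n,\cdot)-\varphi^L(X,\cdot)\|_\infty .
\]
The last two terms vanish as $n\to\infty$, by Lemma~\ref{lem:cost}. The first tends to $\OS(\fp X,\varphi_*)$ as $L\to\infty$, by \eqref{eq:dini}.

\emph{Step 3: Attainment.}
Let $\fp X^{+n}$ be the process $X$ with the filtration $(\F_{(t+1/n)\wedge1})_t$. The identity coupling is $1/n$-bicausal, so $\fp X^{+n}\to\fp X$. Given a stopping time $\tau$ of $\fp X$, put $\sigma_n:=(\tau-1/n)^+$ on $\{\varphi(X,\tau-)<\varphi(X,\tau)\}\in\F_\tau$, and $\sigma_n:=\tau$ elsewhere. This is a stopping time of $\fp X^{+n}$, and $\varphi(X,\sigma_n)\to\varphi_*(X,\tau)$. Hence $\limsup_n\OS(\fp X^{+n},\varphi)\le\OS(\fp X,\varphi_*)$.

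By \ref{F:cpt} and Step 1, there are $\fp Y^n\in\NFP$ with $\AW(\fp Y^n,\fp X^{+n})\le1/n$ and $\OS(\fp Y^n,\varphi)\le\OS(\fp X^{+n},\varphi)+1/n$. This sequence attains the lower bound.
\end{proof}

\section{Recovering the adapted weak topology}\label{sec:recover}

By compactness, Theorems~\ref{thm:regular} and~\ref{thm:noise} reduce to showing that the values separate processes. We do this using problems with finitely many exercise dates.

\begin{lemma}\label{lem:grid}
Let $0\le t_1<\dots<t_m<1$, $\gamma>0$ and $c_1,\dots,c_m,f\in C_b(\X)$. Suppose that each $c_j$ is constant or depends only on the path on $[0,t_j-\gamma]$. Let $v(\fp X)$ be the value of the problem in which one stops either at some $t_j$, paying $c_j(X)$, or at $1$, paying $f(X)$. Then there are regular costs $\varphi_L$ with $\OS(\fp X,\varphi_L)\to v(\fp X)$ for all $\fp X\in\FP$.
\end{lemma}

\begin{proof}
Let $C$ bound $|f|$ and all $|c_j|$. For $L\ge2C/(\gamma\wedge(1-t_m))$, the function
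\[
\psi_L(x,t):=C\wedge\min_j\big(c_j(x)+L|t-t_j|\big)
\]
is continuous and satisfies $\psi_L(\cdot,1)=C$. It is non-anticipative because the $j$-th term is at least $C$ when $t\le t_j-\gamma$. Let $\varphi_L$ be the regular cost given by $\psi_L$ and $f$.

Let $H$ equal $c_j(X)$ at $t_j$, $f(X)$ at $1$, and $C$ elsewhere, so that $\inf_\tau\E[H_\tau]=v(\fp X)$. The continuous processes $H^L_t:=\psi_L(X,t)\wedge(f(X)+L(1-t))$ increase to $H$, and $H^L\le\varphi_L(X,\cdot)\le H$. Now apply \eqref{eq:dini}.
\end{proof}

\subsection{Natural filtrations}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
If $\varphi$ has no upward jumps, then $\varphi_*=\varphi$, so (i) implies (ii) by Theorem~\ref{thm:envelope}. Regular costs have no upward jumps, so (ii) implies (iii).

Assume (iii). The regular cost with $\psi\equiv\|f\|_\infty$ and terminal payment $f$ has value $\E f(X)$. Hence $\law(X^n)\to\law(X)$, and $(\fp X^n)_n$ is relatively compact by \ref{F:cpt}. Let $\fp Y$ be a limit point. By Theorem~\ref{thm:envelope}, $\fp X$ and $\fp Y$ have the same value for all regular costs. Lemma~\ref{lem:grid} with $m=1$ gives
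\[
\E[c\wedge\pp_t(\fp X)(f)]=\E[c\wedge\pp_t(\fp Y)(f)]\qquad(c\in\R,\ t<1,\ f\in C_b(\X)).
\]
Varying $c$, we see that $\pp_t(\fp X)(f)$ and $\pp_t(\fp Y)(f)$ have the same law. As $C_b(\X)$ is a vector space, the Cram\'er--Wold theorem yields $\law(\pp_t(\fp X))=\law(\pp_t(\fp Y))$. For $t=1$ this follows from $\law(X)=\law(Y)$. By \ref{F:sep}, $\fp Y=\fp X$.
\end{proof}

\subsection{General filtrations}

Fix $0=t_0<t_1<\dots<t_m<1$. Let $\cA$ be the algebra of adapted functions whose times lie in $\{t_1,\dots,t_m\}$. We equip it with the seminorm $\sup_{\fp X}\|f[\fp X]\|_{L^\infty}$ and identify functions at distance zero. Put $\cV_{m+1}:=C_b(\X)$ and, for $j=m,\dots,1$,
\[
\cU_j:=\{(V|t_j):V\in\cV_{j+1}\},\qquad
\cV_j:=\operatorname{conv}\{c\wedge U:c\in\R,\ U\in\cU_j\}.
\]
These sets are convex cones containing the constants. Without the convex hull, the recursion would be the backward induction of a stopping problem. The noise will serve to realize the convex combinations.

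\begin{lemma}\label{lem:algebra}
If $\E V[\fp X]=\E V[\fp Y]$ for all $V\in\cV_1$, then $\E f[\fp X]=\E f[\fp Y]$ for all $f\in\cA$.
\end{lemma}

\begin{proof}
Let $\cA_j$ be the closed linear span of $\cV_j$ in $\cA$. For $j\le m$, let $\mathcal E_j$ be the closed linear span of $\{e^U:U\in\cU_j\}$. Piecewise linear interpolation of the exponential shows that $\mathcal E_j\subseteq\cA_j$. Since $\cU_j$ is a convex cone, $\mathcal E_j$ is a unital algebra containing $U=\lim_{a\downarrow0}(e^{aU}-1)/a$. By Weierstrass' theorem it contains $c\wedge U$, so $\mathcal E_j=\cA_j$. Thus $\cA_j$ is a unital algebra, and $(G|t_j)\in\cA_j$ for all $G\in\cA_{j+1}$.

Given $G_j\in\cA_j$ for $j\le m+1$, define $\tilde G_{m+1}:=G_{m+1}$ and $\tilde G_j:=G_j\cdot(\tilde G_{j+1}|t_j)\in\cA_j$. Elements of $\cA_j$ are $\F_{t_j}$-measurable for $j\le m$, so
\begin{equation}\label{eq:product}
(G_1\cdots G_{m+1}|t_j)=G_1\cdots G_{j-1}\tilde G_j .
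\end{equation}
The closed span of the products $G_1\cdots G_{m+1}$ is therefore an algebra that contains $C_b(\X)$ and is stable under conditioning at each $t_j$. By Weierstrass' theorem it equals $\cA$. By \eqref{eq:product}, each product has the same expectation as $\tilde G_1\in\cA_1$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:noise}
If $\fp X\otimes\fp B$ and $\fp Y\otimes\fp B$ have the same value for all regular costs, then $\fp X=\fp Y$.
\end{lemma}

\begin{proof}
Let $V\in\cV_1$. Unfolding its definition gives a finite tree of words, with $V_\emptyset=V$ and
\[
V_i=\sum_l a_{il}\,\big(c_{il}\wedge(V_{il}|t_j)\big)\qquad\text{for words $i$ of length $j-1<m$}.
\]
Here $(a_{il})_l$ is a probability vector, and $V_i\in C_b(\X)$ for words of length $m$.

Choose continuous $h_j\not\equiv0$ with compact support in $(t_{j-1},t_j)$ and integral zero, and put $\zeta_j:=\int h_j(s)B_s\,ds$. This is a $J_1$-continuous function of the path of $B$. It is a non-degenerate Gaussian variable, independent of $\fp X$ and of $B|_{[0,t_{j-1}]}$. Define random words by $I_0:=\emptyset$ and $I_j:=I_{j-1}l$, where $l$ is selected by the position of $\zeta_j$ in a partition of $\R$ into intervals of probabilities $a_{I_{j-1}l}$.

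Consider the problem for $\fp X\otimes\fp B$ with payment $c_{I_j}$ at $t_j$ and $V_{I_m}(X)$ at $1$. By backward induction, its conditional value at $t_j$ is $c_i\wedge(V_i|t_j)[\fp X]$ on $\{I_j=i\}$. Its value is therefore $\E V[\fp X]$. Approximate the indicators of the events $\{I_j=i\}$ in $L^1$ by bounded continuous functions of $(\zeta_1,\dots,\zeta_j)$. This changes the value arbitrarily little, uniformly in $\fp X$, and produces a problem covered by Lemma~\ref{lem:grid} in dimension $d+1$. Hence $\E V[\fp X]=\E V[\fp Y]$.

By Lemma~\ref{lem:algebra}, $\E f[\fp X]=\E f[\fp Y]$ for all adapted functions with times in $(0,1)$. Conditioning at time $1$ has no effect. Time $0$ is included by replacing it with $u\downarrow0$ and using right-continuity of the filtrations. We conclude by \ref{F:af}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
The product of an $\eps$-bicausal coupling with the identity coupling of $B$ is $\eps$-bicausal. Since $B$ is continuous, \ref{F:cpl} shows that $\fp X^n\to\fp X$ implies $\fp X^n\otimes\fp B\to\fp X\otimes\fp B$. So (i) implies (ii) by Theorem~\ref{thm:envelope}.

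Conversely, (ii) implies $\law(X^n)\to\law(X)$ as in the proof of Theorem~\ref{thm:regular}, so the sequence is relatively compact. By the first implication and Lemma~\ref{lem:noise}, its only limit point is $\fp X$.
\end{proof}

\section{Costs that jump with the process}\label{sec:jumps}

This section proves Theorem~\ref{thm:main}. By Theorem~\ref{thm:regular}, both of its conditions imply $\fp X^n\to\fp X$, which we assume from now on. We take $\fp X$ to be the canonical process on $(\X,\P)$ and write $\|\cdot\|_2$ for the norm of $L^2(\P)$.

For bounded Borel $F$ on $\X$, let $M^F$ be a bounded Borel version of the martingale $\E[F|\F_t]$ with \cadlag{} paths. For bounded Borel $H$, the process $t\mapsto\int H_t(y)\,p_{t-}(dy)$ is the predictable projection of $H$. This is clear for $H_t(y)=g(t)G(y)$ with $G$ continuous, and it extends by a monotone class argument. In particular, almost surely,
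\begin{equation}\label{eq:proj}
p_{t-}(F)=p_{t-}(M^F_t)=M^F_{t-}\quad\text{and}\quad p_{t-}(\Delta M^F_t)=0\qquad\text{for all }t\in(0,1].
\end{equation}
We set $p_{0-}:=p_0$ and $T_0^\eta:=0$. If $x$ has no jump of size exactly $\eta$ and $x_n\circ\lambda_n\to x$ uniformly, then
\begin{equation}\label{eq:times}
T_k^\eta(x_n)=\lambda_n(T^\eta_k(x))\qquad\text{for all $k$, once $n$ is large.}
\end{equation}

\subsection{Predictions before a jump}

Fix an admissible $T$ and write $T^n:=T(X^n)$. Consider pairs $(S_n,\rho_n)$ of one of the following two types:
\begin{itemize}
\item $S_n=T^n$ and $\rho_n=\pp_{T^n-}(\fp X^n)$;
\item $S_n<T^n$ is any random time and $\rho_n=\pp_{S_n}(\fp X^n)$.
\end{itemize}
We call a limit point in law $(X,S,\rho)$ of $(X^n,S_n,\rho_n)$ a \emph{prediction before $T$}, and we denote the underlying probability by $\Q$. We put $\mu:=p_{S-}(X)$ and $J:=\{y:T(y)=S\}$, and call the prediction \emph{fair} if \eqref{eq:odds} holds a.s. For the first type, $S=T(X)$ by \eqref{eq:times}, so this is the condition of Definition~\ref{def:announce}. In expressions such as $\rho(M_S^F)$, the time $S$ is held fixed and only the path is integrated.

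\begin{lemma}\label{lem:pred}
The sequences $(X^n,S_n,\rho_n)_n$ are tight, and every prediction before $T$ has the following properties.
\begin{enumerate}[(i)]
\item $\E[\rho(|F|)^2]\le4\|F\|_2^2$ for bounded Borel $F$. In particular, each $\P$-null set is a.s.\ $\rho$-null.
\item $\rho(F)=\rho(M^F_S)$ a.s., for each bounded Borel $F$.
\item A.s.\ $S\le T(X)$, and $\rho$ and $\mu$ are concentrated on the paths that agree with $X$ on $[0,S)$.
\item If $H$ is predictable, then a.s.\ on $\{S>0\}$ we have $H_S(y)=H_S(X)$ for $(\rho+\mu)$-a.e.\ $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Doob's inequality gives $\E[\rho_n(G)^2]\le4\E[G(X^n)^2]$ for bounded Borel $G$. Applied to complements of compact sets, this shows that the mean measures of the $\rho_n$ are tight, and hence so are their laws. For continuous $G\ge0$ the inequality passes to the limit. Approximating $|F|$ by such $G$ in $L^2(\P+\E\rho)$ yields (i).

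For (ii), let $u<1$ avoid the countable set in \ref{F:af}, and let $G,G'\in C_b(\X)$. On $[0,u]$, the martingale $\pp(\fp X^n)(G-G')$ is closed by $\pp_u(\fp X^n)(G)-G'(X^n)$. Hence
\[
\E[|\rho_n(G-G')|^2;S_n<u]\le4\E|\pp_u(\fp X^n)(G)-G'(X^n)|^2\to4\|M^G_u-G'\|_2^2 .
\]
By the portmanteau theorem, the last expression bounds $\E[|\rho(G-G')|^2;S<u]$. Let $G\to F$ and $G'\to M_u^F$ in $L^2(\P)$. By (i), we obtain $\rho(F)=\rho(M^F_u)$ a.s.\ on $\{S<u\}$. Letting $u\downarrow S$ in a countable dense set proves (ii) on $\{S<1\}$. On $\{S=1\}$, it follows from (i), since $M_1^F=F$ $\P$-a.s.

The inequality in (iii) follows from \eqref{eq:times}. The set of $(x,t,y)$ with $x=y$ on $[0,t)$ is closed, so the condition $\kappa\{y:y=x\text{ on }[0,t)\}=1$ is closed in $(x,t,\kappa)$. Any prediction process satisfies it at rational times. It therefore holds at all times and for all left limits, and it passes to $(X,S,\rho)$.

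A predictable process is indistinguishable from one that is predictable for the uncompleted canonical filtration \cite[Lemma I.2.17]{JS}. The value of the latter at $t>0$ depends only on the path on $[0,t)$. The exceptional null set is a.s.\ $(\rho+\mu)$-null by (i) and \eqref{eq:proj}. So (iv) follows from (iii).
\end{proof}

We test fairness with bets that must be placed before $T$. Call a bounded Borel function $F$ \emph{safe} if a.s.\ $M^F\le0$ on $[0,T)$. For $G\in C_b(\X)$, let
\[
\beta_n(G):=\sup\{\E[G(X^n);\sigma<T^n]:\sigma\text{ is a stopping time of }\fp X^n\}\ge0 .
\]

\begin{proposition}\label{prop:fair}
The following are equivalent.
\begin{enumerate}[(i)]
\item All predictions before $T$ of the first type are fair.
\item If $F$ is safe, and $G_m\in C_b(\X)$ are uniformly bounded with $\|G_m-F\|_2\to0$, then $\lim_m\limsup_n\beta_n(G_m)=0$.
\item All predictions before $T$ are fair.
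\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (iii) implies (i). For $G\in C_b(\X)$ we write $N^n_t:=\pp_t(\fp X^n)(G)$.

(i)$\implies$(ii): Let $F$ be safe and let $(X,S,\rho)$ be of the first type. By Lemma~\ref{lem:pred}(ii) and \eqref{eq:split},
\[
\rho(F)=r\mu(M^F_S)+\nu(M^F_S).
\]
By \eqref{eq:proj}, $\mu(M^F_S)=M^F_{T-}(X)\le0$. For $\nu$-a.e.\ $y$ we have $T(y)\ge S$ by Lemma~\ref{lem:pred}(iii), and $T(y)\neq S$. Hence $M^F_S(y)\le0$, the exceptional paths being negligible by Lemma~\ref{lem:pred}(i). Thus $\rho(F)\le0$ a.s.

Given $\eps>0$ and a stopping time $\sigma$ of $\fp X^n$, let $\sigma':=\inf\{t\ge\sigma:N^n_t\le\eps\}\wedge1$. On $\{\sigma<T^n,\ N^n_{T^n-}<\eps\}$ we have $N^n_{\sigma'}\le\eps$. By optional sampling,
\[
\E[G(X^n);\sigma<T^n]=\E[N^n_{\sigma'};\sigma<T^n]\le\eps+\|G\|_\infty\P^{\fp X^n}(N^n_{T^n-}\ge\eps).
\]
Passing to a subsequence, we find a prediction of the first type such that
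\[
\limsup_n\beta_n(G)\le\eps+\|G\|_\infty\Q(\rho(G)\ge\eps)\le\eps+\frac2\eps\|G\|_\infty\|G-F\|_2 .
\]
The second inequality uses $\rho(F)\le0$ and Lemma~\ref{lem:pred}(i). This proves (ii).

(ii)$\implies$(iii): Let $(X,S,\rho)$ be a prediction before $T$ of either type.

\emph{Step 1: $\rho(F)\le0$ a.s.\ for each safe $F$.}
Stopping when $N^n$ first exceeds $\eps$ shows that $\sup_{t<T^n}N^n_t>\eps$ has probability at most $\beta_n(G)/\eps$. Since $\rho_n(G)\le\sup_{t<T^n}N^n_t$, we obtain
\[
\Q(\rho(G)>\eps)\le\limsup_n\beta_n(G)/\eps .
\]
Take $G=G_m$ as in (ii), and note that $\rho(G_m)\to\rho(F)$ in $L^2(\Q)$.

Now let $\Gamma$ be the compensator of $1_{[T,1]}$ under $\P$, and let $\Gamma^c$ be its continuous part. On $\{S=0\}$ the set $J$ is empty and \eqref{eq:odds} holds. We split $\{S>0\}$ into two parts.

\emph{Step 2: The event $\{\Delta\Gamma_S(X)=0\}$.}
For rational $a<b$, let $B_{a,b}:=\{\Delta\Gamma_T=0,\ a<\Gamma^c_T\le b\}$. On $\{t<T\}$,
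\[
\P(B_{a,b}|\F_t)=\E\Big[\int_{(t,1]}1_{\{a<\Gamma^c_u\le b\}}\,d\Gamma^c_u\,\Big|\,\F_t\Big]\le b-a .
\]
So $1_{B_{a,b}}-(b-a)$ is safe, and a.s.\ $\rho(B_{a,b})\le b-a$ for all rational $a<b$. On the event under consideration, Lemma~\ref{lem:pred}(iv) shows that $\rho$-a.e.\ $y\in J$ belongs to $B_{a,b}$ whenever $a<\Gamma^c_S(X)\le b$. Hence $\rho(J)=0$, and \eqref{eq:odds} holds.

\emph{Step 3: The event $\{\Delta\Gamma_S(X)>0\}$.}
The jumps of $\Gamma$ are exhausted by countably many predictable times with values in $(0,1]\cup\{\infty\}$. Let $\theta$ be one of them and let $B\subseteq\X$ be Borel. On $\{\theta\le1\}$, let $a$ and $b$ be the left limits at $\theta$ of the martingales $\P(B|\F_t)$ and $\P(T=\theta|\F_t)$. Define
\[
F:=\big(a\,1_{\{T=\theta\}}-b\,1_B\big)1_{\{\theta\le T\}} .
\]
Since $\{\theta\le T\}\in\F_{\theta-}$, we have $\E[F|\F_{\theta-}]=0$, so $M^F_t=0$ on $\{t<\theta\}$. On the $\F_t$-measurable event $\{\theta\le t<T\}$ we have $F\le0$, so $M^F_t\le0$ there. Thus $F$ is safe.

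On $\{S=\theta(X)\}$, Lemma~\ref{lem:pred}(iii) and (iv) show that $(\rho+\mu)$-a.e.\ $y$ satisfies $\theta(y)=S\le T(y)$, $a(y)=a(X)$ and $b(y)=b(X)$. By \eqref{eq:proj}, $a(X)=\mu(B)$ and $b(X)=\mu(T=\theta)=\mu(J)$. Step 1 therefore gives
\[
\mu(B)\rho(J)-\mu(J)\rho(B)=\rho(F)\le0 .
\]
Almost surely on $\{S=\theta(X)\}$, this holds for all $B$ in a countable generating algebra, and hence for all Borel sets $B$. This is \eqref{eq:odds}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, part (i)$\implies$(ii)}

Fix an admissible $T=T^\eta_k$ and $G\in C_b(\X)$, and let $C:=\|G\|_\infty$. Put $\varphi(x,t):=C1_{\{T(x)\le t\}}$ for $t<1$ and $\varphi(x,1):=G(x)$. From time $T$ on it is optimal to wait until $1$, so
\[
\OS(\fp X^n,\varphi)=\E G(X^n)-\beta_n(G),\qquad \OS(\fp X,\varphi)=\E G(X)-\beta(G),
\]
where $\beta$ is defined from $\fp X$ in the same way as $\beta_n$ from $\fp X^n$.

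We approximate $\varphi$ from below by costs. For $\gamma>0$ let $g_\gamma(u):=1\wedge((u-\eta)^+/\gamma)$, and put
\[
\varphi_\gamma(x,t):=C\Big(1\wedge\Big(\sum_{0<s\le t}g_\gamma(|\Delta x_s|)-k+1\Big)^+\Big)\quad(t<1),\qquad\varphi_\gamma(x,1):=G(x).
\]
This is a cost, and $\varphi_\gamma\le\varphi$. The two agree along every path without a jump of size in $(\eta,\eta+\gamma)$, and the probability of such a jump tends to $0$ with $\gamma$. By assumption,
\[
\liminf_n\OS(\fp X^n,\varphi)\ge\lim_{\gamma\downarrow0}\OS(\fp X,\varphi_\gamma)=\OS(\fp X,\varphi).
\]
Hence $\limsup_n\beta_n(G)\le\beta(G)$. If $F$ is safe, then $\E[F;\sigma<T]\le0$ for every stopping time $\sigma$, so $\beta(G)\le\|G-F\|_2$. This verifies condition (ii) of Proposition~\ref{prop:fair}, and its condition (i) is the claim. \qed

\subsection{Proof of Theorem~\ref{thm:main}, part (ii)$\implies$(i)}\label{sec:suff}

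We need an approximate form of martingale duality.

\begin{lemma}\label{lem:dual}
Let $\varphi$ be a cost, $R_t:=\varphi(X,t)$ and $\eps>0$. There are $G\in C_b(\X)$ and a Borel function $Z\ge0$ on $\X$ such that $\E Z\le\eps$, $\E G\ge\OS(\fp X,\varphi)-\eps$, and a.s.\ $M^G_t\le R_t+Z$ for all $t$.
\end{lemma}

\begin{proof}
The lower Snell envelope $V$ of $R$ is a bounded \cadlag{} submartingale with $V\le R$ and $\E V_0=\OS(\fp X,\varphi)$, see \cite{EK}. Since $V$ is bounded, the martingale $M'$ in its Doob--Meyer decomposition is square integrable. It satisfies $M'_0=V_0$ and $M'\le V$. Choose $G\in C_b(\X)$ with $\|G-M'_1\|_2\le\eps/2$, put $Z:=\sup_t|M^G_t-M'_t|$, and apply Doob's inequality.
\end{proof}

Fix a cost $\varphi$, a number $\eps>0$ and an admissible $\eta$. Take $R$, $G$ and $Z$ from the lemma, and write $M:=M^G$ and $T_k:=T^\eta_k$. By Theorem~\ref{thm:envelope}, it suffices to bound $\ell:=\liminf_n\OS(\fp X^n,\varphi)$ from below.

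\emph{Step 1: Passage to the limit.}
Let $\sigma_n$ be a $1/n$-optimal stopping time of $\fp X^n$. Put $K_n:=\min\{k\ge1:\sigma_n<T_k(X^n)\}$ if $\sigma_n<1$, and $K_n:=0$ if $\sigma_n=1$. The $K_n$ are tight, since the laws of the $X^n$ are. Along a subsequence realizing $\ell$,
\begin{equation}\label{eq:limit}
\big(X^n,\sigma_n,K_n,\pp_{\sigma_n}(\fp X^n),\varphi(X^n,\sigma_n)\big)\to(X,S,K,\rho,c)\quad\text{in law},
\end{equation}
and $\E c=\ell$. We have $\pp_{\sigma_n}(\fp X^n)=\law(X^n|\F^{\fp X^n}_{\sigma_n})$, and $\sigma_n$ and $K_n$ are $\F^{\fp X^n}_{\sigma_n}$-measurable. Testing with bounded continuous functions therefore gives
\begin{equation}\label{eq:condlaw}
\rho=\law(X\,|\,S,K,\rho).
\end{equation}

Fix $k\ge1$. The random time $\sigma_n1_{\{K_n=k\}}$ is smaller than $T_k(X^n)$. Along a further subsequence, it yields a prediction before $T_k$ that equals $(X,S,\rho)$ on $\{K=k\}$. This prediction is fair by Proposition~\ref{prop:fair}. Hence
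\begin{equation}\label{eq:fairK}
\text{\eqref{eq:odds} holds a.s.\ on $\{K\ge1\}$, with $\mu=p_{S-}(X)$ and $J=\{y:T_K(y)=S\}$.}
\end{equation}
This is the only use of the assumption that the jumps are not announced.

\emph{Step 2: A pathwise bound.}
By Skorokhod's representation theorem, we may assume that \eqref{eq:limit} holds a.s. Choose $\lambda_n\to\mathrm{id}$ with $X^n\circ\lambda_n\to X$ uniformly, and put $s_n:=\lambda_n^{-1}(\sigma_n)$. Then $s_n\to S$, and $c=\lim_nR_{s_n}$ by \eqref{eq:cost}. If $K=0$, then $S=1$ and $c=R_S$. If $K\ge1$, then $s_n\in[T_{K-1}(X),T_K(X))$ for large $n$ by \eqref{eq:times}, and there are three cases:
\begin{itemize}
\item if $S=T_{K-1}(X)$, then $c=R_S$;
\item if $S=T_K(X)$, then $c=R_{S-}$;
\item otherwise $c\in\{R_{S-},R_S\}$, so $c\ge R_{S-}\vee R_S-e_\eta$.
\end{itemize}
Here $e_\eta:=\sup\{|\Delta R_t|:0<t<1,\ |\Delta X_t|\le\eta\}$. By Lemma~\ref{lem:cost}(i), every jump of the \cadlag{} path $R$ in $(0,1)$ occurs at a jump of $X$. Hence $e_\eta\to0$ boundedly as $\eta\downarrow0$.

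Let $O:=\{y:T_{K-1}(y)<S\le T_K(y)\}$ if $K\ge1$, and $O:=\emptyset$ if $K=0$. Define
\[
W(y):=1_O(y)\big(\Delta M_S(y)\,1_J(y)-(\Delta M_S(y))^-\,1_{J^c}(y)\big).
\]
Since $M_{S-}\vee M_S=M_S+(\Delta M_S)^-$, Lemma~\ref{lem:dual} gives in all cases
\begin{equation}\label{eq:pathwise}
c\ge M_S(X)-W(X)-Z-e_\eta .
\end{equation}

\emph{Step 3: Taking expectations.}
By \eqref{eq:condlaw} and Lemma~\ref{lem:pred}(ii), whose proof applies to any random times,
\[
\E[M_S(X)]=\E[\rho(M_S)]=\E[\rho(G)]=\E G .
\]
We claim that $\rho(W)\le0$ a.s. We may assume $K\ge1$ and $S>0$. Then $O$ consists of the paths with exactly $K-1$ jumps larger than $\eta$ in $(0,S)$. By Lemma~\ref{lem:pred}(iii), either $\rho(O)=0$, and the claim is trivial, or $\rho(O)=\mu(O)=1$. In the second case, write $\rho=r\mu+\nu$ as in \eqref{eq:split}, using \eqref{eq:fairK}. As $W\le\Delta M_S$ on $O$, \eqref{eq:proj} gives $\mu(W)\le0$. As $W\le0$ outside $J$, also $\nu(W)\le0$. This proves the claim.

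By \eqref{eq:condlaw}, $\E[W(X)]=\E[\rho(W)]\le0$. So \eqref{eq:pathwise} yields $\ell\ge\OS(\fp X,\varphi)-2\eps-\E e_\eta$. Letting $\eps$ and $\eta$ tend to zero completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

(i) By Theorem~\ref{thm:envelope}, continuity at $\fp X$ on $\FP$ and on $\NFP$ are equivalent. Assume continuity for all costs, and apply Theorem~\ref{thm:main} to the sequence $\fp X^{+n}$ from Section~\ref{sec:envelope}. For admissible $T$, we have $\pp_{T-}(\fp X^{+n})\to\rho:=p_T$ a.s., and $\rho(J)=1$. So \eqref{eq:odds} gives $p_{T-}\le p_T$, and these probability measures coincide. Countably many admissible times exhaust the jumps of $X$ in $(0,1]$, so there is no common jump.

Conversely, assume that there is no common jump. We first show that $p$ is continuous at $1$. On $A:=\{\Delta X_1\neq0\}$ we have $p_{1-}=p_1=\delta_X$, so $p_{1-}(A)=1$ there. Since $\E[p_{1-}(A)]=\P(A)$, we get $p_{1-}(A)=0$ on $A^c$. As $p_{1-}$ is concentrated on paths that agree with $X$ on $[0,1)$, it equals $\delta_X$ on $A^c$ as well.

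In the notation of Lemma~\ref{lem:dual}, $M^G=p(G)$ is therefore continuous wherever $R$ jumps. Hence $M^G\le\varphi_*(X,\cdot)+Z$, and $\OS(\fp X,\varphi_*)\ge\OS(\fp X,\varphi)-2\eps$. Theorem~\ref{thm:envelope} gives continuity.

\medskip
(ii) The assumed convergence implies convergence for the Meyer--Zheng topology, and hence $\fp X^n\to\fp X$ by \cite[Theorem 6.2]{BBPSZ}. In an a.s.\ representation, the same time changes serve for $X^n$ and $\pp(\fp X^n)$. By \eqref{eq:times}, $\pp_{T(X^n)-}(\fp X^n)\to p_{T(X)-}(X)$. So $\rho=\mu$ in Definition~\ref{def:announce}, and Theorem~\ref{thm:main} applies.

\medskip
(iii) We may assume $\fp X^n\to\fp X$. The proof of Theorem~\ref{thm:main} shows that all values converge if and only if \eqref{eq:fairK} holds for all limits \eqref{eq:limit}, formed with arbitrary stopping times $\sigma_n$ and admissible $\eta$.

Quasi-left-continuity means that the predictable projection of $1_{\{\Delta X\neq0\}}$ vanishes. Hence $\mu(J)=0$ on $\{S<1\}$, where \eqref{eq:odds} reduces to $\rho(J)=0$. On $\{S=1\}$ we have $\rho=\mu=\delta_X$ by Lemma~\ref{lem:pred}, because $\P(\Delta X_1\ne0)=0$. By \eqref{eq:condlaw}, condition \eqref{eq:fairK} therefore says that
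\[
A:=\{K\ge1,\ S=T_K(X)<1\}
\]
is a null set. We use the a.s.\ representation and the notation of Section~\ref{sec:suff}.

On $A$ we have $0<T_K(X^n)-\sigma_n\to0$. If $\delta_n\to0$ slowly enough, then $X^n_{(\sigma_n+\delta_n)\wedge1}-X^n_{\sigma_n}\to\Delta X_S\neq0$ in probability on $A$. So Aldous' criterion implies $\Q(A)=0$.

Suppose that the criterion fails. Then there are $\sigma_n$, $\delta_n$, an admissible $\eta$ and $q>0$ such that, along a subsequence, $|X^n_{(\sigma_n+\delta_n)\wedge1}-X^n_{\sigma_n}|>2\eta$ with probability at least $q$. Form a limit \eqref{eq:limit} of this subsequence. With probability at least $q$, the inequality holds infinitely often. In that case $K\ge1$, $|\Delta X_S|>\eta$ and $s_n<S$ infinitely often, which forces $S=T_K(X)<1$. Hence $\Q(A)\ge q$. \qed

\appendix
\section{Two counterexamples}

\begin{example}\label{ex:odds}
Let $x:=1_{[1/2,1]}$ and $n\ge3$. All processes carry their natural filtrations. In both parts the given coupling is $1/n$-bicausal, so $\fp X^n\to\fp X$.

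(a) \emph{The condition $\rho=\mu$ is not necessary.} Let $\xi$ be uniform on $\{0,1\}$, and let $U$ be independent and uniform on $[0,1]$. Put $X:=\xi x$ and $X^n:=\xi1_{[1/2+U/n,1]}$. Whenever $T(X)=1$, we have $\rho=\mu=\delta_X$. Whenever $T(X)=1/2$,
\[
\mu=\tfrac12\delta_x+\tfrac12\delta_0,\qquad\rho=q\delta_x+(1-q)\delta_0,\qquad q=\frac{1-U}{2-U}<\frac12\ \text{a.s.}
\]
Thus \eqref{eq:odds} holds and all values converge. Both the hypothesis of Corollary~\ref{cor:main}(ii) and Aldous' criterion fail.

(b) \emph{The condition $\rho(J)\le\mu(J)$ is not sufficient.} Let $\xi$ be uniform on $\{-1,1\}$ and $X:=\xi x$. Put $X^n:=x$ if $\xi=1$, and $X^n:=-1_{[1/2+1/n,1]}$ if $\xi=-1$. Here $\rho(J)=\mu(J)=1$ for all admissible $T$. Take a cost that equals $-y(t)$ when $|y(t)|\le1$. Its value for the martingale $\fp X$ is $0$, whereas stopping $\fp X^n$ at time $1/2$ gives $-1/2$.
\end{example}

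\begin{example}\label{ex:nonsep}
Let $\kappa$ be the uniform distribution on $\{0,\frac14,\frac12,\frac34,1\}$. For $e\in\{-1,1\}^3$, define the probability measure
\[
\kappa_e:=\kappa+\frac1{20}\sum_{i=1}^3e_iD_i,\qquad D_i:=\delta_{(i-1)/4}-2\delta_{i/4}+\delta_{(i+1)/4}.
\]
Consider the filtration that reveals a random $e$ at time $\frac14$, a sample $m$ from $\kappa_e$ at time $\frac12$, and a Bernoulli variable $\xi$ with parameter $m$ at time $\frac34$. The process is $t\mapsto\xi(t-\frac34)^+$. Let $\fp X$ be obtained with $e$ uniform on $\{-1,1\}^3$, and $\fp Y$ with $e$ uniform on $\{e_1e_2e_3=1\}$. In both cases the $e_i$ are pairwise independent fair signs.

Let $\varphi$ be bounded, Borel and non-anticipative. Before time $\frac34$ it is deterministic; let $c_j$ be its infimum over $[\frac j4,\frac{j+1}4)$ for $j=0,1,2$. Let $a_\xi$ be its infimum over $[\frac34,1]$. By backward induction, the value for either process is
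\[
c_0\wedge\E[c_1\wedge\kappa_e(g)],\qquad g(m):=c_2\wedge\big(a_0+(a_1-a_0)m\big).
\]
The function $g$ has at most one kink, and $D_i(g)=0$ unless this kink lies in $(\frac{i-1}4,\frac{i+1}4)$. So $\kappa_e(g)$ depends on at most two of the $e_i$. Hence $\OS(\fp X,\varphi)=\OS(\fp Y,\varphi)$.

On the other hand, let $g_i(m):=(m-\frac i4)^+$. Then $m=\E[\xi|\F_{1/2}]$ and $e_i=80\big(\E[g_i(m)|\F_{1/4}]-\kappa(g_i)\big)$. Thus $e_1e_2e_3$ is given by the same adapted function for both processes. Its expectation is $0$ for $\fp X$ and $1$ for $\fp Y$, so $\fp X\ne\fp Y$ in $\FP$.
\end{example}

\end{document}
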